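\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BT{\mathbb T}
\def\calA{\mathcal A}
\def\calF{\mathcal F}
\def\calT{\mathcal T}
\def\calV{\mathcal V}
\def\wT{\widetilde{\calT}}
\def\ve{\varepsilon}
\def\emu{e_\mu}
\def\elam{e_\lambda}
\def\ID{I_\Delta}
\def\Ipre{I^{\mathrm{pre}}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short construction of the meromorphic 3D-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
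We give a short proof of the theorem of Garoufalidis and Kashaev that an
ideal triangulation determines a meromorphic function which is invariant
under 2--3 Pachner moves, has its poles on finitely many shifted $q$-rays,
and generates the 3D-index. The analytic continuation takes one step: the
state-integral becomes entire once it is multiplied by a Pochhammer symbol
for each vertex normal surface. The pentagon identity follows from
Liouville's theorem. When the balanced integral is indeterminate we balance
the edges one at a time. An example shows that the original statement needs
a convention of this kind.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The 3D-index and its meromorphic extension}

The 3D-index of Dimofte, Gaiotto and Gukov \cite{DGG} attaches a family of
$q$-series to an ideal triangulation of a 3-manifold with torus boundary.
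The defining sums converge exactly when the triangulation is 1-efficient
\cite{GHRS}, and they can be read as counts of normal surfaces \cite{GHHR}.
Garoufalidis and Kashaev \cite{GK} collected these series in a
state-integral, which can be continued analytically in the dihedral angles
for every triangulation. Their function has since been applied to
asymptotics \cite{HKS,GW} and to Dehn filling \cite{CHR}.

The only construction we know of is that of \cite{GK}. It identifies the
tetrahedral weight with the Fourier transform of a quantum dilogarithm, using
the ${}_1\psi_1$ sum and a theta function identity. It imports the pentagon
identity of \cite{Ga} and transforms it into an identity of distributions.
It then chooses quads that make a Neumann--Zagier block invertible, and
follows the pinching of contours one variable at a time. Our purpose is to
show that none of these steps is needed.

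\subsection{Our results}

Let $M$ be a compact, connected, oriented 3-manifold with an ideal
triangulation $\calT$. As in \cite{GK}, we write everything for one boundary
torus; see Remark~\ref{rem.cusps} for the general case. Choose a meridian and
a longitude, the latter trivial in $H_1(M;\BZ/2)$. Fix $q=-e^h$ with
$\operatorname{Re}h<0$, and put $(-q)^z=e^{hz}$ and $\BN=\{0,1,2,\dots\}$.
A \emph{shifted $q$-ray} is a set
$\{(\emu,\elam)\in(\BC^*)^2 : \emu^r\elam^s\in\pm q^{t+\BN}\}$ with rational
$r,s,t$ and $(r,s)\neq(0,0)$.

The edges of $\calT$ are numbered, as are the rows of its Neumann--Zagier
matrix. A 2--3 move keeps the old numbers and the peripheral curves, and puts
the new edge last.

\begin{theorem}[{cf.\ \cite[Thm.~1.1]{GK}}]
\label{thm.1}
Every $\calT$ determines a meromorphic function $I_\calT$ of
$(\emu,\elam)\in(\BC^*)^2$, not identically infinite, such that:
\begin{itemize}
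\item[(a)] no 2--3 Pachner move changes $I_\calT$;
\item[(b)] $I_\calT$ is obtained by balancing the state-integral
\eqref{eq.Ipre}, and is computed from the Neumann--Zagier matrix alone;
\item[(c)] the poles of $I_\calT$ lie on finitely many shifted $q$-rays, one
for each spun vertex normal surface of $\calT$.
\end{itemize}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Thm.~1.2]{GK}}]
\label{thm.2}
If $\calT$ admits a strict angle structure, then on the torus
$|\emu|=|\elam|=1$ there is an absolutely convergent expansion
\[
I_\calT(\emu,\elam)=\sum_{m,e\in\BZ}I_\calT(m,e)(q^2)\,\emu^m\elam^e ,
\]
where $I_\calT(m,e)$ is the 3D-index \eqref{eq.index}.
\end{theorem}

\subsection{Discussion}

The numbering of the edges calls for an explanation. To balance the
state-integral is to restrict a meromorphic function to the subspace where
the angles around every edge add up to $2\pi$. Call $\calT$ \emph{regular} if
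the function is holomorphic at some point of this subspace. Then the
numbering plays no role and $I_\calT$ is the function of \cite{GK}. Every
1-efficient triangulation is regular.

When the restriction is singular, \cite{GK} assigns it the value $\infty$.
With that convention part (a) is false: Section~\ref{sub.bad} reaches an
irregular triangulation from a regular one by three 2--3 moves. The reason is
that the pentagon identity holds only after the new edge has been balanced.
We therefore balance the edges one at a time, starting from the last, and
then (a) holds without exception.

The same example shows that for irregular $\calT$ the result can depend on
the numbering. So we do \emph{not} obtain two consequences drawn in
\cite{GK}: that $I_\calT$ depends only on $M$, and that all triangulations of
$M$ with a strict angle structure have the same 3D-index. The first fails,
and the deduction of the second passes through irregular triangulations.
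Topological invariance of the 3D-index is described as open in \cite{CHR}.

The weight and the state-integral are those of \cite{GK}, and the language of
normal surfaces comes from \cite{GHHR}. Lemma~\ref{lem.entire} is modelled on
Leinartas's partial fractions \cite{Le} and on Stanley's denominators for
linear Diophantine systems \cite{St}. Its division step is that of Alon
\cite{Al}. A general meromorphy theorem for integrals of this kind is due to
Rains \cite{Ra}. Evaluating a beta integral by a contiguous relation and one
residue is a familiar method, see \cite{Sp}. A related pentagon integral is
evaluated by other means in \cite{GHKR}.

\section{Building blocks}

\subsection{The tetrahedral weight}

Write $(z;q)_n=\prod_{0\le j<n}(1-q^jz)$ for $n\in\BN\cup\{\infty\}$, with
several arguments denoting a product. Put
\[
G(z)=\frac{(-q/z;q)_\infty}{(z;q)_\infty},\qquad
\kappa=\frac{(q;q)_\infty}{(-q;q)_\infty},\qquad [z]=z^{-1}-z .
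\]
On $\BC^*$ the function $G$ has poles at $q^{-\BN}$ and zeros at
$-q^{1+\BN}$, and
\begin{equation}
\label{eq.G}
G(qz)=[z]\,G(z),\qquad G(z)G(-q/z)=1,\qquad
\lim_{z\to1}(1-z)G(z)=\kappa^{-1}.
\end{equation}
For $abc=-q$, the tetrahedral weight is
\begin{equation}
\label{eq.W}
W(a,b,c)=\kappa\,G(a)G(b)G(c)
=\kappa\,\frac{(ab,bc,ca;q)_\infty}{(a,b,c;q)_\infty}.
\end{equation}
The tetrahedron index $\ID$ of \cite{DGG} is given by the generating series
\cite[\S2]{GHHR}
\[
\sum_{e\in\BZ}\ID(m,e)(q^2)\,a^e
=\frac{(q^{2-m}/a;q^2)_\infty}{(q^{-m}a;q^2)_\infty},\qquad 0<|a|<1 .
\]
The next lemma is needed for Theorem~\ref{thm.2} and Section~\ref{sub.bad},
but not for Theorem~\ref{thm.1}.

\begin{lemma}
\label{lem.fourier}
If $abc=-q$ and $|a|,|b|,|c|<1$, then
\[
W(a,b,c)=\sum_{s\in\BZ}\frac{(q^{s+2}/a;q^2)_\infty}{(q^sa;q^2)_\infty}\,c^s
=\sum_{r,s\in\BZ}\ID(-s,r)(q^2)\,a^rc^s .
\]
\end{lemma}

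\begin{proof}
Expand $(ab;q)_\infty/(b;q)_\infty$ and $(ac;q)_\infty/(c;q)_\infty$ by the
$q$-binomial theorem \cite[(1.3.2)]{GR}, and substitute $b=-q/(ac)$. For
$s\geq0$ the coefficient of $c^s$ in their product is
\[
\sum_{l\ge0}\frac{(a;q)_l(a;q)_{l+s}}{(q;q)_l(q;q)_{l+s}}\Bigl(-\frac qa\Bigr)^l
=\frac{(a;q)_s}{(q;q)_s}\,
\frac{(-q;q)_\infty\,(q^{s+1}a,q^{s+2}/a;q^2)_\infty}{(q^{s+1},-q/a;q)_\infty},
\]
by the $q$-Kummer sum \cite[(1.8.1)]{GR}. Multiplying by $\kappa G(a)$ gives
the stated coefficient. By the symmetry between $b$ and $c$, the coefficient
of $c^{-s}$ is $(-q/a)^s$ times that of $c^s$. This is again the stated one,
since $(q^{2-s}/a;q^2)_s/(q^{-s}a;q^2)_s=(-q/a)^s$.
\end{proof}

\subsection{The pentagon identity}

Let $\BT$ be the unit circle.

\begin{proposition}
\label{prop.pent}
If $|b_i|,|c_i|<1$ for $i=1,2,3$ and $\prod_ib_ic_i=-q$, then
\begin{equation}
\label{eq.pent}
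\kappa\int_\BT\prod_{i=1}^3G(b_iz)G(c_i/z)\,\frac{dz}{2\pi\mathrm{i}z}
=\prod_{i,j=1}^3G(b_ic_j).
\end{equation}
\end{proposition}

\begin{proof}
Denote the two sides by $F(b,c)$ and $P(b,c)$, for unconstrained $b$ and $c$.
The function $F$ is defined and holomorphic whenever no $b_ic_j$ lies in
$q^{-\BN}$: replace $\BT$ by a cycle that winds once around $0$ and the
points $c_jq^{\BN}$, and not around the points $b_i^{-1}q^{-\BN}$. Rescaling
$z$ gives $F(qb,c)=F(b,qc)$.

\emph{A contiguous relation.} Suppose first that $\prod_ib_ic_i=-1$, and let
\[
R(z)=\prod_i[b_iz]-\prod_j[c_j/z].
\]
By \eqref{eq.G}, inserting $R$ in the integral gives $F(qb,c)-F(b,qc)=0$. The
terms $z^{\pm3}$ of $R$ cancel, so $R$ is a combination of $z$ and $z^{-1}$.
Evaluating at $z=1/b_1$ and $z=1/b_2$, we find
\[
[b_1/b_2]\,R(z)=[b_2z]\prod_j[b_1c_j]-[b_1z]\prod_j[b_2c_j].
\]
Replacing $b_i$ by $qb_i$ multiplies the integrand by $[b_iz]$, and
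multiplies $P$ by $\prod_j[b_ic_j]$. Hence $F/P$ takes the same value at
$(qb_1,b_2,b_3,c)$ and at $(b_1,qb_2,b_3,c)$.

\emph{Liouville's theorem.} Now let $\prod_ib_ic_i=-q$. By continuity we may
take the parameters generic. The function $f(t)=(F/P)(tb_1,b_2/t,b_3,c)$
satisfies $f(qt)=f(t)$. It is holomorphic unless some $tb_1c_j$ or $b_2c_j/t$
lies in $q^{-\BN}$ or in $-q^{1+\BN}$. These exceptional $t$ form twelve
one-sided geometric progressions, in twelve different cosets of $q^\BZ$. So
every coset contains points where $f$ is holomorphic, and periodicity removes
all the singularities. Thus $f$ is holomorphic on the compact curve
$\BC^*/q^\BZ$, and is constant.

\emph{The constant.} Vary $t$ so that $b_1c_1\to1$, where we again write
$b_1,b_2$ for $tb_1,b_2/t$. Moving the cycle across $z=c_1$ leaves a bounded
integral and a residue, so that
\[
F=G(b_1c_1)\,G(b_2c_1)G(b_3c_1)G(c_2/c_1)G(c_3/c_1)+O(1).
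\]
At $b_1c_1=1$ we have $b_2c_2b_3c_3=-q$, and hence
$G(b_2c_2)G(b_3c_3)=G(b_2c_3)G(b_3c_2)=1$. Therefore $P$ has the same leading
term as $F$, and $f=1$.
\end{proof}

\subsection{An entire power series}

For $S\in\BR^n_{\geq0}$ let $|S|=\sum_kS_k$ and $\supp S=\{k:S_k\neq0\}$. All
the analytic continuation that we need in several variables is contained in
the following lemma.

\begin{lemma}
\label{lem.entire}
Let $C\subset\BR^n_{\geq0}$ be a closed cone and
$\calF\subset\BN^n\setminus\{0\}$ a finite set. Assume that the support of
each nonzero vector of $C$ contains the support of a member of $\calF$.
Expand
\[
f(y)=\frac{\prod_{S\in\calF}(y^S;q)_\infty}{\prod_{k=1}^n(y_k;q)_\infty}
=\sum_{R\in\BN^n}f_R\,y^R,\qquad |y_k|<1 .
\]
Then the subseries $\sum_{R\in C\cap\BN^n}f_R\,y^R$ is an entire function of
$y$.
\end{lemma}

\begin{proof}
Call $J\subset\{1,\dots,n\}$ a \emph{cover} if it meets the support of every
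member of $\calF$. A cover meets the support of every nonzero vector of $C$.
By compactness there is $\delta>0$ such that $\sum_{k\in J}R_k\geq\delta|R|$
for all covers $J$ and all $R\in C$.

Fix $K\geq1$ and $S\in\calF$. The polynomial $(y^S;q)_{K|S|}$ vanishes on the
grid where each $y_k$ with $k\in\supp S$ lies in
$\{1,q^{-1},\dots,q^{1-K}\}$. Divide it in turn by the polynomials
$(y_k;q)_K$ for $k\in\supp S$. The remainder has degree less than $K$ in each
variable and vanishes on the grid, so it is zero. Consequently
\[
(y^S;q)_\infty=\sum_{k\in\supp S}(y_k;q)_K\,g_{S,k}(y)
\]
with entire functions $g_{S,k}$.

Multiply these identities over $S\in\calF$. This writes $f$ as a finite sum of
terms, each of which is holomorphic, for some cover $J$, on the polydisc
\[
|y_k|<|q|^{-K}\quad(k\in J),\qquad |y_k|<1\quad(k\notin J).
\]
Cauchy's estimate on half of these radii gives
$|f_R|\leq A_K\,(2|q|^{K\delta})^{|R|}$ for $R\in C$, with $A_K$ independent
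of $R$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

\section{The state-integral}

\subsection{Definition of the state-integral}

Let $\calT$ have $N$ tetrahedra, and hence $N$ edges. Label the vertices of
each tetrahedron $0,1,2,3$ in agreement with the orientation. Its three quads
$\alpha,\beta,\gamma$ face the pairs of edges $01|23$, $02|13$, $03|12$. The
Neumann--Zagier matrix has one column for each of the $3N$ quads. Its rows
are the exponent vectors $E_1,\dots,E_N$ of the edge equations and
$P_\mu,P_\lambda$ of the cusp equations. Let $\Delta_i\in\BZ^{3N}$ be the
indicator vector of the quads of the $i$th tetrahedron.

We measure angles in units of $\pi$. The complex pre-angle structures form the
affine space
$\calA=\{\theta\in\BC^{3N}:\Delta_i\cdot\theta=1\text{ for all }i\}$. Put
\[
u_k=(-q)^{\theta_k},\quad \ve_i=E_i\cdot\theta-2,\quad
\emu=(-q)^{P_\mu\cdot\theta},\quad \elam=(-q)^{P_\lambda\cdot\theta/2}.
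\]
We call $\theta$ \emph{positive} if all $|u_k|<1$, and \emph{balanced} if all
$\ve_i=0$. A strict angle structure is a real, positive, balanced $\theta$.

Give each edge a variable in $\BT$. In each tetrahedron let $x_{ij}$ be the
variable of the edge $ij$, and put
\begin{equation}
\label{eq.y}
y_\alpha=u_\alpha\frac{x_{03}x_{12}}{x_{02}x_{13}},\qquad
y_\beta=u_\beta\frac{x_{01}x_{23}}{x_{03}x_{12}},\qquad
y_\gamma=u_\gamma\frac{x_{02}x_{13}}{x_{01}x_{23}} .
\end{equation}
An even relabelling of the vertices does not change the number attached to a
quad, and $y_\alpha y_\beta y_\gamma=-q$. We have $y_k=u_kx^{v_k}$, where
$v_k\in\BZ^N$ is a difference of two columns of the matrix with rows
$E_1,\dots,E_N$. For positive $\theta$, the state-integral of \cite{GK} is
\begin{equation}
\label{eq.Ipre}
\Ipre_\calT(\theta)=\int_{\BT^N}\prod_{\text{tetrahedra}}
W(y_\alpha,y_\beta,y_\gamma)\,dx,
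\end{equation}
where $dx$ is the Haar probability measure.

The integral of a monomial $y^S$ is $u^S$ if $\sum_kS_kv_k=0$, and is zero
otherwise. These are the $Q$-matching equations of normal surface theory. Let
$Q\subset\BR^{3N}$ be their space of solutions. We use three standard facts
\cite{NZ,Ne,KR1,Ti}, which are collected in \cite[\S\S6--7]{GHHR}.
\begin{itemize}
\item[(N1)] The vectors
$\Delta_1,\dots,\Delta_N,E_2,\dots,E_N,P_\mu,P_\lambda$ are a basis of $Q$,
and $\sum_iE_i=2\sum_i\Delta_i$. For $S\in Q$ we write
\[
S=\sum_it_i\Delta_i+\sum_{i\ge2}k_iE_i+mP_\mu+\tfrac e2P_\lambda,\qquad
\chi(S)=-\sum_it_i-2\sum_{i\geq2}k_i .
\]
\item[(N2)] If $S$ is integral, then so are $m=m(S)$, $e=e(S)$ and $\chi(S)$.
\item[(N3)] Call $S\in Q\cap\BN^{3N}$ \emph{admissible} if it has at most one
nonzero coordinate in each tetrahedron. Such an $S$ counts the quads of an
embedded normal surface of Euler characteristic $\chi(S)$. The surface is
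closed if $m=e=0$, and is spun otherwise.
\end{itemize}
By (N1), the map $\theta\mapsto(\ve_2,\dots,\ve_N,\emu,\elam)$ is a surjective
submersion from $\calA$ to $X_\calT=\BC^{N-1}\times(\BC^*)^2$. For integral
$S\in Q$, the monomial $u^S$ is a function on $X_\calT$:
\begin{equation}
\label{eq.uS}
u^S=(-q)^{-\chi(S)+\sum_ik_i\ve_i}\,\emu^{m(S)}\elam^{e(S)} .
\end{equation}

\subsection{Continuation and balancing}

Let $C=Q\cap\BR^{3N}_{\geq0}$. Let $\calV$ be the finite set of \emph{vertex
normal surfaces}, that is, of admissible primitive vectors on the extreme
rays of $C$. Put
\[
D(u)=\prod_{S\in\calV}(u^S;q)_\infty .
\]

\begin{proposition}
\label{prop.HD}
There is an entire power series $H(u)$, all of whose exponents lie in $Q$,
such that $\Ipre_\calT(\theta)=H(u)/D(u)$ for every positive $\theta$.
\end{proposition}

\begin{proof}
Let $\calF$ consist of $\calV$ and of the indicator vectors of all pairs of
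quads in a common tetrahedron. The support of a nonzero vector of $C$
contains that of a primitive extreme vector. The latter either is admissible
or involves such a pair. So Lemma~\ref{lem.entire} applies.

For $S\in\calV$ we have $y^S=u^S$. By the second formula in \eqref{eq.W}, the
product of $D(u)$ with the integrand of \eqref{eq.Ipre} is therefore
$\kappa^Nf(y)$, with $f$ as in the lemma. Its integral is
$H(u)=\kappa^N\sum_{R\in C\cap\BN^{3N}}f_Ru^R$.
\end{proof}

By \eqref{eq.uS}, both $H$ and $D$ descend to holomorphic functions on
$X_\calT$, and $D\neq0$ at the image of a positive $\theta$. Thus the
state-integral continues to a meromorphic function $Z_\calT=H/D$ on
$X_\calT$.

For a meromorphic function $g(t,w)$, let $\ct_tg$ be the coefficient of $t^0$
in its Laurent expansion along $t=0$. This is a meromorphic function of $w$.
If $g$ is holomorphic at some point $(0,w)$, then $\ct_tg$ is the restriction
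of $g$ to $t=0$. We define
\begin{equation}
\label{eq.def}
I_\calT=\ct_{\ve_2}\ct_{\ve_3}\cdots\ct_{\ve_N}Z_\calT .
\end{equation}
This is a meromorphic function on $(\BC^*)^2$, and only the Neumann--Zagier
matrix was used to construct it. Part (b) of Theorem~\ref{thm.1} is proved.

The triangulation $\calT$ is regular if $Z_\calT$ is holomorphic at some point
with $\ve=0$. In that case $I_\calT=Z_\calT|_{\ve=0}$, for every numbering. A
factor of $D$ can vanish identically on $\ve=0$ only if $S$ is closed and
$\chi(S)\geq0$. Hence 1-efficient triangulations, which by definition have no
such $S$, are regular.

\subsection{Identification with the 3D-index}

In the form given in \cite{GHHR}, the 3D-index is
\begin{equation}
\label{eq.index}
I_\calT(m,e)(q^2)=\sum_S(-q)^{-\chi(S)}\prod_{i=1}^N\ID(-s_i,r_i)(q^2).
\end{equation}
The sum is over the integral vectors $S=(r_1,0,s_1,\dots,r_N,0,s_N)\in Q$ with
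$m(S)=m$ and $e(S)=e$. These represent the integral solutions modulo the
$\Delta_i$. All mod~2 homology classes of surfaces with the given boundary are
included, as in the sum computed in \cite[\S3.2]{GK}; compare
\cite[App.~A]{HKS}. For a knot in a homology sphere there is only one such
class.

To reach the unit torus we need one more known fact; see \cite[\S8]{GHHR} and
\cite[Thm.~2.8]{KR2}.
\begin{itemize}
\item[(N4)] If $\calT$ has a strict angle structure $\theta$, then $\chi(S)<0$
for every admissible $S\neq0$.
\end{itemize}
We recall the reason. If $S$ is closed, then $-\chi(S)=S\cdot\theta>0$. Since
$M$ is hyperbolic \cite{La}, a spun component with $\chi\geq0$ would give,
after doubling if necessary, a boundary-parallel spun annulus. Push a
boundary-parallel torus off this annulus and normalise it, with the annulus
as a barrier \cite{JR}. The resulting normal torus misses the annulus, so it
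is not vertex-linking. This contradicts the closed case.

\begin{proof}[Proof of Theorem~\ref{thm.2}]
The vectors $u$ with $u_\alpha u_\beta u_\gamma=-q$ in every tetrahedron form
a torus $(\BC^*)^{2N}$, with the $u_\alpha$ and $u_\gamma$ as coordinates. In
this torus let
\[
\Omega=\{u:|u^S|<1\text{ for all }S\in\calV\}.
\]
This is a Reinhardt domain, connected because it is convex in $\log|u|$, and
$H/D$ is holomorphic on it. So $H/D$ has a single Laurent expansion, which
converges absolutely on all of $\Omega$. We may compute it for positive
$\theta$, by inserting Lemma~\ref{lem.fourier} in \eqref{eq.Ipre} and
integrating term by term:
\[
\frac{H(u)}{D(u)}=\sum_{S=(r_i,0,s_i)_i\in Q\cap\BZ^{3N}}
u^S\prod_{i=1}^N\ID(-s_i,r_i)(q^2).
\]
Let $\theta$ be balanced with $|\emu|=|\elam|=1$. By \eqref{eq.uS} and (N4),
we have $|u^S|=|q|^{-\chi(S)}<1$ for $S\in\calV$, so $u\in\Omega$. The left
side is then $I_\calT(\emu,\elam)$. Substituting \eqref{eq.uS} on the right
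and grouping the terms by $(m,e)$ gives the theorem. All estimates are locally
uniform in $q\ne0$, so \eqref{eq.index} may also be expanded term by term in
powers of $q$.
\end{proof}

\subsection{Invariance under 2--3 moves}

\begin{proof}[Proof of Theorem~\ref{thm.1}(a)]
Let $\wT$ be obtained from $\calT$ by a 2--3 move in a bipyramid with poles
$n,s$ and equator $1,2,3$. Let $(i,j,k)$ run through the cyclic permutations
of $(1,2,3)$. The new tetrahedra are $(n,s,j,k)$, with angles
$\alpha_i,\beta_i,\gamma_i$, and the old ones are $(n,1,2,3)$ and $(s,1,3,2)$.

Take a pre-angle structure $\tilde\theta$ on $\wT$ with
$\ve_{N+1}=\alpha_1+\alpha_2+\alpha_3-2=0$. Define a pre-angle structure
$\theta$ on $\calT$ by giving the edge $ni$ the angle $\beta_k+\gamma_j$,
giving the edge $si$ the angle $\beta_j+\gamma_k$, and keeping the angles
outside the bipyramid. The two old angles at $jk$ add up to
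$2-\alpha_j-\alpha_k=\alpha_i$. So the nine dihedral angles of the bipyramid
are unchanged, and hence so are $\ve_1,\dots,\ve_N$.

The variables $\emu,\elam$ are unchanged too. Indeed, on $\partial M$ the move
retriangulates five polygons, keeps their corner angles, and adds only
vertices of total angle $2$. By Gauss--Bonnet, a normal arc that crosses such
a polygon with $d$ corners on its left contributes the sum of those corner
angles minus $d-1$ to the holonomy, both before and after the move.

Now take $\tilde\theta$ close to the structure with angles
$(\frac23,\frac16,\frac16)$ in the new tetrahedra and $\frac13$ elsewhere.
Then $\tilde\theta$ and $\theta$ are both positive. Let $z=x_{ns}$. By
\eqref{eq.y}, the new tetrahedra have weights $W(a_i,b_iz,c_i/z)$, where
\[
a_i=(-q)^{\alpha_i}\frac{x_{nk}x_{sj}}{x_{nj}x_{sk}},\qquad
b_i=(-q)^{\beta_i}\frac{x_{jk}}{x_{nk}x_{sj}},\qquad
c_i=(-q)^{\gamma_i}\frac{x_{nj}x_{sk}}{x_{jk}} .
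\]
Here $a_1a_2a_3=q^2$, so $\prod_ib_ic_i=-q$. Also $G(a_i)G(b_ic_i)=1$. Hence
Proposition~\ref{prop.pent} gives
\[
\int_\BT\prod_{i=1}^3W(a_i,b_iz,c_i/z)\frac{dz}{2\pi\mathrm{i}z}
=W(b_3c_2,b_1c_3,b_2c_1)\,W(b_2c_3,b_3c_1,b_1c_2).
\]
The arguments on the right are
\[
b_kc_j=(-q)^{\beta_k+\gamma_j}\frac{x_{nk}x_{ij}}{x_{nj}x_{ik}},\qquad
b_jc_k=(-q)^{\beta_j+\gamma_k}\frac{x_{sj}x_{ik}}{x_{sk}x_{ij}} .
\]
These are the numbers \eqref{eq.y} of the old tetrahedra at the edges $ni$ and
$si$. Integrating over the remaining edges, we get
$\Ipre_{\wT}(\tilde\theta)=\Ipre_\calT(\theta)$.

Thus $Z_{\wT}$ is holomorphic, and equal to $Z_\calT$, at the points of a
nonempty open subset of the hyperplane $\{\ve_{N+1}=0\}=X_\calT$ of $X_{\wT}$.
It follows that $\ct_{\ve_{N+1}}Z_{\wT}=Z_\calT$, and \eqref{eq.def} gives
$I_{\wT}=I_\calT$.
\end{proof}

The proof also shows that if $\wT$ is regular, then so is $\calT$. In that
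case (a) holds whatever the numberings are.

\subsection{The singularities}

\begin{proof}[Proof of Theorem~\ref{thm.1}(c)]
If $g$ and $g'=g_0t^d+O(t^{d+1})$ are holomorphic and $g_0\not\equiv0$, then
$\ct_t(g/g')$ is a holomorphic function divided by a power of $g_0$. Apply
this to $H/D$ with $t=\ve_N$. The leading coefficient of a factor
$(u^S;q)_\infty$ of $D$ is its restriction to $\ve_N=0$, unless that
restriction vanishes identically. In the latter case \eqref{eq.uS} shows that
the factor depends on $\ve_N$ alone, so its leading coefficient is a nonzero
constant.

Repeat this for $\ve_{N-1},\dots,\ve_2$. The factors of closed surfaces end as
nonzero constants. So $I_\calT$ is a holomorphic function divided by a power
of
\[
\prod_{S\in\calV\text{ spun}}
\bigl((-q)^{-\chi(S)}\emu^{m(S)}\elam^{e(S)};q\bigr)_\infty .
\]
The factor of $S$ vanishes exactly on the shifted $q$-ray
$\emu^{-m(S)}\elam^{-e(S)}\in(-q)^{-\chi(S)}q^{\BN}$.
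\end{proof}

\begin{remark}
\label{rem.cusps}
For an arbitrary basis of peripheral curves, $m$ in (N2) may be a
half-integer. One then uses $\emu^{1/2}$ as the coordinate, as already happens
in \cite[\S4.3]{GK}. With $r$ boundary tori, the basis in (N1) contains $2r$
peripheral vectors and omits $r$ suitable edges, which are numbered first. The
same edges can be omitted after a 2--3 move. The proofs need no other change.
\end{remark}

\section{Examples}

\subsection{The $4_1$ knot}

For the two-tetrahedron triangulation $\calT_0$ of the complement of $4_1$ we
have \cite[\S4.2]{GK}
\begin{align*}
E_1&=(2,1,0,2,1,0), & P_\mu&=(1,0,0,0,0,-1),\\
E_2&=(0,1,2,0,1,2), & P_\lambda&=(1,1,1,1,-1,-3).
\end{align*}
The only matching equation is $S_1+S_3+S_4+S_6=2S_2+2S_5$, so $\calV$ consists
of
\[
(0,1,0,2,0,0),\quad(0,1,0,0,0,2),\quad(2,0,0,0,1,0),\quad(0,0,2,0,1,0).
\]
These have $\chi=-1$ and $(m,e)=(\pm2,\pm1)$. Hence $I_{\calT_0}$ becomes
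holomorphic on $(\BC^*)^2$ after multiplication by the four factors
$(-q\,\emu^{\pm2}\elam^{\pm1};q)_\infty$. By Theorem~\ref{thm.2} and
\cite[\S4]{GHHR}, its constant Laurent coefficient is $1-2q^2-3q^4+\cdots$. In
particular $I_{\calT_0}\neq0$ for small $q$.

\subsection{An edge of degree one}
\label{sub.bad}

Perform a 2--3 move on $\calT_0$. The new edge, number 3, has degree three and
lies in three distinct tetrahedra. A second move, on a face containing this
edge, lowers its degree to two, and a third such move lowers it to one. Call
the result $\calT_3$. By Theorem~\ref{thm.1}(a) we have
$I_{\calT_3}=I_{\calT_0}\neq0$ for small $q$.

Label the tetrahedron containing edge 3 so that this edge is $01$. The faces
$012$ and $013$ are folded together, so $x_{02}=x_{03}$ and $x_{12}=x_{13}$.
Hence $y_\alpha=(-q)^{2+\ve_3}$. The variable $x_{01}$ occurs in no other
tetrahedron. By Lemma~\ref{lem.fourier}, integrating over it replaces the
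weight of this tetrahedron by
\[
\varphi(\ve_3)=\frac{\bigl((-q)^{-\ve_3};q^2\bigr)_\infty}
{\bigl((-q)^{2+\ve_3};q^2\bigr)_\infty},\qquad\text{and}\qquad\varphi(0)=0 .
\]
So the continued state-integral is $\varphi(\ve_3)$ times a meromorphic
function of the angles of the other four tetrahedra. On $\calA$ those angles
are independent of $\ve_3$. Therefore $Z_{\calT_3}$ vanishes at a generic
point of the hyperplane $\ve_3=0$, and numbering this edge last would give the
function $0$.

It follows that $\calT_3$ is not regular. Whether the balanced integral of
$\calT_3$ is read as $\infty$, by the convention of \cite[\S3.1]{GK}, or as
$0$, as in the computation for the unknot in \cite[\S4.4]{GK}, it differs from
that of $\calT_0$. This is why the order in \eqref{eq.def} has to be
specified.

\end{document}
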